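\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Complete second Chern--Einstein metrics on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C55; Secondary 32Q28, 53C07, 53C25, 35J57}

\begin{abstract}
We prove that every Stein manifold of complex dimension at least two carries a complete Hermitian metric $g$ whose second Chern--Ricci curvature equals $-g$. No assumption is made on curvature, topology or hyperbolicity. The metric is conformal to one whose second Chern--Ricci curvature vanishes. On smoothly bounded domains in Stein manifolds we also solve these two equations with arbitrary boundary data.
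\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected Stein manifold of complex dimension $n$. When $X$ is a bounded domain in $\C^n$, Cheng and Yau \cite{CY} and Mok and Yau \cite{MY} proved that it carries a complete K\"ahler metric with
\begin{align}\label{KE}
Ric(g)=-g.
\end{align}
This is false for Stein manifolds in general. By the Schwarz lemma for volume forms \cite{Ko}, equation \eqref{KE} has no solution at all on $\C^n$, or on any product $\C\times Y$. Nothing is gained by allowing Hermitian metrics and reading $Ric$ as the first Chern--Ricci form, because this form is closed and \eqref{KE} then forces $g$ to be K\"ahler. We show that for the second Chern--Ricci curvature there is no obstruction once $n\geq2$.

\begin{defn}
Let $a$ and $k$ be Hermitian metrics on $T^{1,0}X$. The Chern curvature of $k$ and its trace with respect to $a$ are
\begin{align*}
R^k_{i\bar jp\bar q}=-\partial_i\partial_{\bar j}k_{p\bar q}+k^{r\bar s}\partial_ik_{p\bar s}\,\partial_{\bar j}k_{r\bar q},
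\qquad(\Lambda_aR^k)_{p\bar q}=a^{i\bar j}R^k_{i\bar jp\bar q}.
\end{align*}
The second Chern--Ricci curvature of $g$ is $S(g)=\Lambda_gR^g$. We call $g$ a second Chern--Einstein metric with Einstein factor $\lambda\in C^\infty(X)$ if
\begin{align}\label{CE}
S(g)=\lambda g.
\end{align}
\end{defn}

Equation \eqref{CE} was studied by Gauduchon \cite{Ga}. It says that $g$ is a Hermitian--Einstein metric on the tangent bundle with respect to itself, and for K\"ahler metrics it is the K\"ahler--Einstein equation. The operator $S$ is elliptic, and it is the leading term of the Hermitian curvature flows of Streets and Tian \cite{ST} and Liu and Yang \cite{LY}. Unlike \eqref{KE}, equation \eqref{CE} is a system with no reduction to a Monge--Amp\`ere equation, and it is a basic problem to decide which complex manifolds admit solutions. Compact surfaces were treated by Gauduchon and Ivanov \cite{GI}. Podest\`a \cite{Po} found compact homogeneous solutions with $\lambda>0$. Angella, Calamai and Spotti \cite{ACS} reported that they had found no non-K\"ahler example with $\lambda<0$ in the literature, even a local one, and they constructed such examples on solvable Lie groups. Angella and Pediconi \cite{AP} constructed solutions of cohomogeneity one. To our knowledge, all earlier existence results either use symmetry or start from a K\"ahler--Einstein or Chern-flat metric. We solve the existence problem in the negative case for all Stein manifolds.

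\begin{thm}\label{main}
Let $X$ be a connected Stein manifold of dimension $n\geq2$, and let $\lambda$ be a negative smooth function on $X$. Then there are a smooth Hermitian metric $g_0$ and a smooth function $u$ on $X$ such that $S(g_0)=0$, and such that $g=e^ug_0$ is complete and satisfies $S(g)=\lambda g$. In particular, $X$ carries a complete Hermitian metric with $S(g)=-g$.
\end{thm}

The theorem covers all smooth affine varieties and all domains of holomorphy of dimension at least two. We make no claim of uniqueness, or of bounds for the curvature and torsion of $g$.

Write $\Delta_a=a^{i\bar j}\partial_i\partial_{\bar j}$. Since
\begin{align}\label{conformal}
S(e^ug_0)=S(g_0)-(\Delta_{g_0}u)\,g_0,
\end{align}
the conformal factor has to solve $\Delta_{g_0}u=|\lambda|e^u$. As in the work of Loewner and Nirenberg \cite{LN} and Aviles and McOwen \cite{AM}, a subsolution which defines a complete metric can be increased to a solution, because there is an interior upper bound independent of the boundary values. The difficulty is to find $g_0$, and to find it in such a way that this subsolution exists. On $\C^n$, for instance, the Euclidean metric will not do.

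We write $g_0=A^*k$, where $A$ is a holomorphic automorphism of the bundle $T^{1,0}X$. Then $S(g_0)=0$ becomes
\begin{align}\label{HYM}
\Lambda_aR^k=0,
\end{align}
with $a=A^*k$. Thus $A$ changes the operator $\Delta_a$ without adding any curvature term. We take $A$ to be an infinite product of shears, each close to the identity on a compact set and very large on most of a region outside it. Shears with such parameters are familiar from Anders\'en--Lempert theory \cite{AL}. Here they serve two purposes. They make $\Delta_a$ large on plurisubharmonic functions, which gives the subsolution. They also make the largest part of $\Delta_a$ tangent to the fibres of suitable holomorphic maps. This lets us compare $k$ with a flat metric defined off a hypersurface, with errors that are summable along an exhaustion of $X$.

\begin{cor}
A connected Stein manifold $X$ of positive dimension carries a complete Hermitian metric with $S(g)=-g$ if and only if it is not biholomorphic to $\C$ or $\C^*$. In that case the flow $\partial_tg=-S(g)$ has a complete solution on $X$ for all $t\geq0$.
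\end{cor}
\begin{proof}
For $n\geq2$ we use Theorem \ref{main}. For $n=1$ the equation says that the Gauss curvature is a negative constant, so the first assertion is the uniformization theorem. Since $S$ is invariant under constant rescaling, $(1+t)g$ solves the flow.
\end{proof}

The same estimates solve the boundary value problems for both equations. No convexity of the boundary is needed.

\begin{thm}\label{dirichlet}
Let $\Omega$ be a relatively compact domain with smooth boundary in a Stein manifold of dimension $n\geq2$, and let $h$ be a smooth Hermitian metric on $\overline\Omega$. Then there is a smooth Hermitian metric $g_0$ on $\overline\Omega$ with $S(g_0)=0$ and $g_0=h$ along $\partial\Omega$. Moreover, let $\phi$ be a defining function which is positive in $\Omega$ and satisfies $|\partial\phi|_h^2=\frac12$ on $\partial\Omega$. Then there is a complete metric $g=e^ug_0$ on $\Omega$ with $S(g)=-g$ such that $\phi^2g\to h$ uniformly at $\partial\Omega$.
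\end{thm}

Several recent papers treat neighbouring problems. Broder and Pulemotov \cite{BP} obtain rigidity and non-existence results for $S(g)=0$ on compact manifolds. Miao, Wu and Yang \cite{MWY} construct examples of complete metrics with $S\geq0$. Under curvature assumptions on a complete background metric, Yu \cite{Yu} prescribes the Chern scalar curvature, and Yin \cite{Yi} prescribes the first Chern--Ricci form.

Section \ref{sec2} contains the barrier functions and the shears. In Section \ref{sec3} we prove the a priori estimates for \eqref{HYM}, of which Proposition \ref{step} is the main one. In Section \ref{sec4} we solve the equation on an exhaustion, pass to the limit and prove Theorem \ref{main}. Theorem \ref{dirichlet} is proved at the end of that section.

\section{Barrier functions and holomorphic shears}\label{sec2}

From now on $n\geq2$. We embed $X$ as a closed complex submanifold of $\C^m$ which lies in no linear hyperplane. Put
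\begin{align*}
\rho=|z|^2\big|_X,\qquad\omega_{i\bar j}=\partial_i\partial_{\bar j}\rho,\qquad
\Omega_r=\{\rho<r\},\qquad K_r=\{\rho\leq r\}.
\end{align*}
Volumes and unlabelled norms refer to $\omega$. A \emph{metric} means a smooth Hermitian metric on $T^{1,0}X$. For two metrics we define the function
\begin{align*}
d(k,h)(x)=\max_{0\neq\xi\in T_x^{1,0}X}\left|\log\frac{|\xi|_k^2}{|\xi|_h^2}\right|.
\end{align*}
It satisfies the triangle inequality, and $d(k,h)\leq M$ means $e^{-M}h\leq k\leq e^Mh$.

A \emph{gauge} is a holomorphic section $A$ of $\operatorname{End}(T^{1,0}X)$ over $X$ with $\det A=1$. We put $|\xi|_{A^*k}=|A\xi|_k$. Then $d(A^*k,A^*h)=d(k,h)$ and $\Lambda_aR^{A^*k}=A^*(\Lambda_aR^k)$. We call a metric $a$ \emph{$(A,M)$-admissible} at $x$ if $d(a,A^*\omega)(x)\leq M$. At such a point, for every $(1,0)$-form $\theta$,
\begin{align}\label{admissible}
\frac{\det a}{\det\omega}\leq e^{nM},\qquad
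\Delta_a\rho\geq e^{-M}|A^{-1}|^2,\qquad
|\theta|_a^2\leq e^M|\theta\circ A^{-1}|^2.
\end{align}

Our barriers come from the following lemma. The use of the real Monge--Amp\`ere equation in its proof goes back to Cheng and Yau; see \cite{CP}.

\begin{lem}\label{barrier}
Let $L\subset X$ be compact and let $M,C,\kappa>0$. There is $\mu>0$ with the following property. Suppose that $A$ is a gauge, $B\subset L$ is compact, and
\begin{align*}
\vol\{x\in B:\ |A^{-1}(x)|\leq\mu^{-1}\}<\mu.
\end{align*}
Then there is a smooth plurisubharmonic function $v$ on $X$ with $0\leq v\leq\kappa(1+\rho)$ such that, for every metric $a$, we have $\Delta_av\geq C$ at each point of $B$ where $a$ is $(A,M)$-admissible.
\end{lem}
\begin{proof}
Let $\mu\leq1$ and let $B_0$ be the compact set in the hypothesis. The constants $c,C',C''$ below depend only on $L$. Choose finitely many relatively compact coordinate balls $U_l$ whose concentric half balls $U_l'$ cover $L$. Choose cut-off functions $\zeta_l\geq0$ with compact support in $U_l$ and equal to $1$ on $U_l'$.

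Take a positive smooth function $\varphi_l$ on $\overline U_l$ with $\varphi_l\geq1$ on $B_0\cap U_l'$ and $\int\varphi_l\leq C'\mu$. By \cite{CNS}, there is a smooth convex function $y_l$ with $\det D^2y_l=\varphi_l$ in $U_l$ and $y_l=0$ on $\partial U_l$. The Alexandrov estimate and convexity give $|y_l|+|dy_l|\leq C'\mu^{1/2n}$ on the support of $\zeta_l$. Hence, for $C''$ large,
\begin{align*}
v_0=\sum_l\zeta_ly_l+C''\mu^{1/2n}(1+\rho)
\end{align*}
satisfies $0\leq v_0\leq2C''\mu^{1/2n}(1+\rho)$ and
\begin{align*}
(v_0)_{i\bar j}\geq\sum_l\zeta_l\,(y_l)_{i\bar j}+\mu^{1/2n}\omega_{i\bar j}.
\end{align*}
A convex function satisfies $\det(y_{i\bar j})\geq2^{-n}(\det D^2y)^{1/2}$. So at admissible points of $B_0$, the inequality of arithmetic and geometric means and \eqref{admissible} give $\Delta_av_0\geq ce^{-M}$. At admissible points of $B\setminus B_0$ we have $\Delta_av_0\geq\mu^{1/2n}e^{-M}\mu^{-2}\geq e^{-M}$. We take $v=Ce^M\max\{1,c^{-1}\}v_0$ and choose $\mu$ small.
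\end{proof}

\begin{lem}\label{shear}
Let $F:X\to\C^p$ be a nonconstant holomorphic map with $p<n$. There is a holomorphic section $Y_F$ of $\operatorname{End}(T^{1,0}X)$, nonzero almost everywhere, with the following property. For every gauge $A$ and every holomorphic function $\varphi$ on $X$, the product $A'=A(I+\varphi Y_F)$ is a gauge, and
\begin{align}\label{shearformula}
dF\circ A'^{-1}=dF\circ A^{-1},\qquad
|A'^{-1}|\geq|\varphi|\,|Y_FA^{-1}|-|A^{-1}|.
\end{align}
\end{lem}
\begin{proof}
We may assume that $F_1$ is nonconstant. The kernel of $dF$ is a coherent sheaf of positive rank, so Cartan's Theorem A gives a holomorphic vector field $V\not\equiv0$ with $dF(V)=0$. Put $Y_F\xi=dF_1(\xi)V$. Then $Y_F^2=0$ and $dF\circ Y_F=0$. Hence $\det(I+\varphi Y_F)=1$ and $A'^{-1}=(I-\varphi Y_F)A^{-1}$.
\end{proof}

The parameters $\varphi$ will be built from the following polynomials. Given $0<r<t$, choose pairwise non-proportional linear forms $\ell_1,\dots,\ell_q$ on $\C^m$ such that $\ell=\max_i|\ell_i|$ is less than $1$ on $\{|z|^2\leq r\}$ and greater than $1$ on $\{|z|^2\geq t\}$. For $i\neq j$ the set $\{|\ell_i|=|\ell_j|\}$ has measure zero in $X$, since otherwise $\ell_i/\ell_j$ would be constant on $X$. Therefore $P_N=\sum_i\ell_i^N$ satisfies
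\begin{align}\label{poly}
|P_N|\leq q\ell^N,\qquad |P_N|^{1/N}\to\ell\quad\text{almost everywhere on }X.
\end{align}
We say that $\ell$ and $P_N$ are \emph{associated with} $(r,t)$.

Next we fix a flat metric off a hypersurface. By Theorem A there are holomorphic vector fields $s_1,\dots,s_n$ and a holomorphic $n$-form $\Theta$ such that $\sigma=\Theta(s_1,\dots,s_n)$ is not identically zero. After multiplying $\Theta$ by a holomorphic function, we may assume that $D=\{\sigma=0\}$ is nonempty. Let $h_0$ be the metric on $X\setminus D$ for which $s_1,\dots,s_n$ are orthonormal. Its Chern curvature vanishes. By Cramer's rule, the dual coframe becomes holomorphic on $X$ after multiplication by $\sigma$. So on each compact set we have $\omega\leq Ch_0$ and $|\sigma|^2h_0\leq C\omega$, and hence
\begin{align}\label{flat}
d(h_0,\omega)\leq C-\log|\sigma|^2.
\end{align}

A reduced Stein space of dimension $n-1$ admits a holomorphic map to $\C^{n-1}$ with discrete fibres; see \cite{Bi} or \cite[Chapter VII, Section C]{GR}. We apply this to $D$ and extend the map by Cartan's Theorem B. This gives a holomorphic map
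\begin{align*}
G:X\to\C^{n-1}
\end{align*}
whose restriction to $D$ has discrete fibres. In particular $G$ is nonconstant. The objects $\sigma,D,h_0,G$ are now fixed. We shall need a cut-off function which near $D$ depends locally only on $G$.

\begin{lem}\label{cutoff}
Let $r,\delta>0$ and $\Sigma=\{r+\delta\leq\rho\leq r+4\delta\}$. There are constants $\tau_0,C>0$ and a smooth function $\psi:X\to[0,1]$, equal to $0$ on $K_{r+\delta}$ and to $1$ on $\{\rho\geq r+4\delta\}$, such that for every metric $a$,
\begin{align*}
|\Delta_a\psi|\leq C\sum_i|dG_i|_a^2\qquad\text{on }\Sigma\cap\{|\sigma|\leq\tau_0\}.
\end{align*}
\end{lem}
\begin{proof}
Let $\psi_1:X\to[0,1]$ be smooth, equal to $0$ on $K_{r+2\delta}$ and to $1$ on $\{\rho\geq r+3\delta\}$. Put $L=D\cap K_{r+4\delta}$. If $L$ is empty, we take $\psi=\psi_1$ and $\tau_0$ small.

Otherwise, let $b\in G(L)$. The set $L\cap G^{-1}(b)$ is finite. Choose disjoint open neighbourhoods $U_{b,x}\subset X$ of its points $x$ on which $|\rho-\rho(x)|<\delta$. On their union $U_b$, let $c_b$ be the locally constant function equal to $\psi_1(x)$ on $U_{b,x}$. By compactness, $b$ has a neighbourhood $W_b$ with $L\cap G^{-1}(W_b)\subset U_b$. Choose finitely many smooth functions $\chi_b\geq0$, with compact support in $W_b$, whose sum is $1$ near $G(L)$.

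The closed sets $G^{-1}(\operatorname{supp}\chi_b)\setminus U_b$ do not meet $L$. Therefore
\begin{align*}
\psi_0=\sum_bc_b\cdot(\chi_b\circ G)
\end{align*}
is a smooth function near $L$ with values in $[0,1]$. It equals $0$ where $\rho\leq r+\delta$ and $1$ where $\rho\geq r+4\delta$. Since the $c_b$ are locally constant and $G$ is holomorphic, we have $|\Delta_a\psi_0|\leq C\sum_i|dG_i|_a^2$.

Put $\psi=\zeta\psi_0+(1-\zeta)\psi_1$, where $0\leq\zeta\leq1$ is supported in the domain of $\psi_0$ and equals $1$ near $L$. For $\tau_0$ small, $\zeta=1$ near $\Sigma\cap\{|\sigma|\leq\tau_0\}$.
\end{proof}

\section{A priori estimates for the equation \eqref{HYM}}\label{sec3}

In this section $a$ and $k$ are independent metrics. We call a continuous function $w$ with values in $[-\infty,\infty)$ \emph{$a$-subharmonic} if, at each point $x$ where it is finite, it is touched from below by a smooth function $w_0$ with $\Delta_aw_0(x)\geq0$. Sums of such functions are $a$-subharmonic. They obey the maximum principle on relatively compact open sets, because $w+\epsilon\rho$ has no finite interior maximum for $\epsilon>0$.

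We begin with a form of the standard comparison principle for Hermitian--Yang--Mills metrics; compare \cite{Do}. Its constant does not depend on $a$.

\begin{lem}\label{comparison}
Suppose that on an open set we have $\Lambda_aR^k=0$ and
\begin{align*}
|R^h(v,\bar v,\xi,\bar\xi)|\leq C|v|^2|\xi|_h^2
\end{align*}
for all $v,\xi$. Then $d(k,h)+C\rho$ is $a$-subharmonic there.
\end{lem}
\begin{proof}
A local holomorphic vector field $\xi$ satisfies the Bochner formula
\begin{align}\label{bochner}
\Delta_a|\xi|_h^2=|\nabla^h\xi|_{a,h}^2-(\Lambda_aR^h)(\xi,\bar\xi).
\end{align}
Hence, where $\xi\neq0$,
\begin{align*}
\Delta_a\log|\xi|_h^2\geq-\frac{(\Lambda_aR^h)(\xi,\bar\xi)}{|\xi|_h^2},
\end{align*}
with equality at points where $\nabla^h\xi=0$. The right hand side has absolute value at most $C\Delta_a\rho$. The same formula holds for $k$, with right hand side zero.

Suppose that $d(k,h)(x)=\log(|\xi|_k^2/|\xi|_h^2)$ for a vector $\xi$ at $x$. Extend $\xi$ holomorphically so that $\nabla^h\xi(x)=0$. Then $\log(|\xi|_k^2/|\xi|_h^2)+C\rho$ touches $d(k,h)+C\rho$ from below and has nonnegative Laplacian at $x$. If instead $d(k,h)(x)=\log(|\xi|_h^2/|\xi|_k^2)$, we extend $\xi$ so that $\nabla^k\xi(x)=0$ and argue in the same way.
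\end{proof}

The next proposition carries a $C^0$ bound inwards across a shell. It is essential that $\tau'$ and $M_0$ are chosen before $A$ and $M$.

\begin{prop}\label{step}
Let $r<r'$ be regular values of $\rho$ with $r>\min\rho$, and let $\tau>0$ and $0<\epsilon<1$. There are $\tau',M_0>0$ with the following property. For every gauge $A$ and all $M,\kappa>0$, there are a gauge $A'$ and a smooth plurisubharmonic function $v$ on $X$ with
\begin{align*}
|A'-A|\leq\kappa\ \text{ on }K_r,\qquad0\leq v\leq\kappa(1+\rho)\ \text{ on }X,
\end{align*}
such that the following hold for every metric $a$ which is $(A',M)$-admissible on $K_{r'}$.
\begin{enumerate}
\item[(i)] $\Delta_av\geq1$ on $K_{r'}\setminus\Omega_r$.
\item[(ii)] Let $k$ be a metric on $K_{r'}$ with $\Lambda_aR^k=0$ and $d(k,\omega)\leq M$. If $0\leq c\leq1$ and $d(k,h_0)\leq c$ on $\{\rho=r',\,|\sigma|\geq\tau'\}$, then
\begin{align*}
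d(k,h_0)&\leq c+\epsilon\quad\text{on }\{\rho=r,\,|\sigma|\geq\tau\},\\
d(k,\omega)&\leq M_0\qquad\text{on }K_r.
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
We first choose $\tau'$ and $M_0$. Take $\eta>0$ with $2\log(1+\eta\tau^{-2})\leq\epsilon/4$. Take $C_0$ so large that, on $K_{r'}$, the metric $\omega$ satisfies the curvature bound of Lemma \ref{comparison} with constant $C_0$ and the function $C_0\rho-2\log(\eta+|\sigma|^2)$ is plurisubharmonic. Take $\delta>0$ with
\begin{align*}
4C_0\delta\leq\epsilon/4,\qquad r+4\delta<r'.
\end{align*}
Let $\Sigma,\psi,\tau_0$ be given by Lemma \ref{cutoff}, and put $\Sigma_0=\Sigma\cap\{|\sigma|\geq\tau_0\}$.

Let $\ell$ and $P_N$ be associated with $(r,r+\delta)$. Choose an integer $\nu$ so large that $p=|\sigma|\ell^\nu$ satisfies $p<\frac12$ on $K_r$ and $p>2$ on $\Sigma_0$. Then choose $\tau'>0$ so small that
\begin{align*}
E=K_{r'}\cap\{|\sigma|\geq\tau'\}
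\end{align*}
is nonempty and $p<\frac12$ on $K_{r'}\setminus E$. Put
\begin{align*}
M_0=2+C_0r'+\max_Ed(h_0,\omega).
\end{align*}

Now let $A,M,\kappa$ be given. We may assume that $\kappa(1+r')\leq\epsilon/8$. Call a function \emph{small} if it is smooth and plurisubharmonic on $X$ and lies between $0$ and $\kappa(1+\rho)/2$. The sum of two small functions is at most $\epsilon/8$ on $K_{r'}$. We shall apply Lemma \ref{barrier} three times, always with $L=K_{r'}$ and with $\kappa/2$ in place of $\kappa$.

For a metric $k$ on $K_{r'}$ with $d(k,\omega)\leq M$, set
\begin{align*}
w_1&=d(k,\omega)+C_0\rho,\\
w_2&=d(k,h_0)+2\log\frac{|\sigma|^2}{\eta+|\sigma|^2}+C_0(\rho-r).
\end{align*}
By \eqref{flat}, $w_2$ tends to $-\infty$ at $D$, and we give it this value there. Also by \eqref{flat}, there is $H>0$, depending on $M$ but not on $k$, such that
\begin{align}\label{H}
w_1,w_2\leq H\ \text{ on }K_{r'},\qquad d(k,h_0)\leq H\ \text{ on }E.
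\end{align}

\emph{Step 1: a shear along the fibres of $G$.} Let $\widetilde P_N$ be associated with $(r,t)$, where $t>r$, and put $A_1=A(I+\widetilde P_NY_G)$. By \eqref{admissible}, \eqref{shearformula} and Lemma \ref{cutoff}, there is $C_1\geq1$, independent of $t$ and $N$, such that $H|\Delta_a\psi|\leq C_1$ at all points of $\Sigma\setminus\Sigma_0$ where $a$ is $(A_1,M+1)$-admissible.

Let $\mu$ be given by Lemma \ref{barrier} for $M+1$ and $C_1$. Choose $t$ with $\vol\{r\leq\rho\leq t\}<\mu/2$. As $N\to\infty$, we have $A_1\to A$ uniformly on $K_r$, and $|A_1^{-1}|\to\infty$ almost everywhere on $\{\rho\geq t\}$ by \eqref{shearformula} and \eqref{poly}. So we can fix $N$ such that $|A_1-A|\leq\kappa/2$ on $K_r$ and Lemma \ref{barrier} applies to $B=K_{r'}\setminus\Omega_r$. We obtain a small function $v_1$ with
\begin{align}\label{v1}
\Delta_av_1\geq C_1\qquad\text{on }K_{r'}\setminus\Omega_r,
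\end{align}
wherever $a$ is $(A_1,M+1)$-admissible.

\emph{Step 2: a holomorphic function vanishing on $D$.} Since $A_1$ is now fixed, there is $C_2>0$ such that $H|\Delta_a\psi|\leq C_2$ at all points of $\Sigma_0$ where $a$ is $(A_1,M+1)$-admissible. With a new integer $N$, put $f=\sigma^NP_{\nu N}$. By \eqref{poly}, $|f|\leq qp^N$ and $|f|^{1/N}\to p$ almost everywhere. Hence for $N$ large $f$ is nonconstant,
\begin{align}\label{f}
|f|<\tfrac12\qquad\text{on }K_r\cup(K_{r'}\setminus E),
\end{align}
and the volume of $\Sigma_0\cap\{|f|\leq1\}$ is as small as we wish. We fix $N$ so that Lemma \ref{barrier}, for $M+1$ and $C_2$, applies to this set. Let $v_2$ be the resulting small function. Since $\Delta_a\psi=0$ outside $\Sigma$, we get
\begin{align}\label{v2}
\Delta_a(v_1+v_2-H\psi)\geq0\qquad\text{on }K_{r'}\cap\{|f|\leq1\},
\end{align}
wherever $a$ is $(A_1,M+1)$-admissible.

\emph{Step 3: a shear along the fibres of $f$.} Choose a smooth nonincreasing function $\beta:\mathbb R\to[0,\infty)$ which vanishes for large $s$ and satisfies
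\begin{align*}
\beta(s)=\frac\epsilon{16}-\frac{Hs}{\log2}\qquad\text{for }s\leq0.
\end{align*}
With a third integer $N$, put $A'=A_1(I+f^NY_f)$. The function
\begin{align*}
\Delta_a\big(\beta(\log|f|)\big)=\beta''(\log|f|)\,\frac{|df|_a^2}{4|f|^2}
\end{align*}
vanishes where $0<|f|\leq1$. By \eqref{admissible} and \eqref{shearformula}, there is $C_3\geq1$, independent of $N$, which bounds it at all points of $K_{r'}\cap\{|f|\geq1\}$ where $a$ is $(A',M)$-admissible.

Let $\mu$ be given by Lemma \ref{barrier} for $M$ and $C_3$. Choose $\gamma\in(\frac12,1)$ so close to $1$ that
\begin{align*}
\beta(\log\gamma)\leq\epsilon/8,\qquad\vol\big(K_{r'}\cap\{\gamma\leq|f|\leq1\}\big)<\mu/2.
\end{align*}
As $N\to\infty$, we have $A'\to A_1$ uniformly on $K_{r'}\cap\{|f|\leq\gamma\}$, and $|A'^{-1}|\to\infty$ almost everywhere on $\{|f|>1\}$. So we can fix $N$ such that
\begin{align}\label{close}
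|A'-A_1|\leq\kappa/2,\quad d(A'^*\omega,A_1^*\omega)\leq1\qquad\text{on }K_{r'}\cap\{|f|\leq\gamma\},
\end{align}
and such that Lemma \ref{barrier} gives a small function $v_3$ with
\begin{align}\label{v3}
\Delta_av_3\geq C_3\qquad\text{on }K_{r'}\cap\{|f|\geq\gamma\},
\end{align}
wherever $a$ is $(A',M)$-admissible. By \eqref{f} and \eqref{close}, $|A'-A|\leq\kappa$ on $K_r$.

\emph{Step 4: the estimates.} Let $a$ be $(A',M)$-admissible on $K_{r'}$. By \eqref{close} it is $(A_1,M+1)$-admissible on $K_{r'}\cap\{|f|\leq\gamma\}$. Thus \eqref{v1} and \eqref{v3} give (i) with $v=v_1+v_3$.

Let $k$ and $c$ be as in (ii). By Lemma \ref{comparison}, $d(k,h_0)$ is $a$-subharmonic on $\Omega_{r'}\setminus D$, and $w_1,w_2$ are $a$-subharmonic on $\Omega_{r'}$.

The closure of $U=\Omega_{r'}\cap\{|f|>\frac12\}$ lies in $E$ by \eqref{f}. By \eqref{v3}, the function
\begin{align*}
d(k,h_0)-\beta(\log|f|)+v_3
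\end{align*}
is $a$-subharmonic on $U$. It is at most $c+\epsilon/8$ on $\partial U$: where $\rho=r'$ this follows from the hypothesis, and where $|f|=\frac12$ it follows from \eqref{H}. Hence
\begin{align}\label{wall}
d(k,h_0)\leq c+\epsilon/4\qquad\text{on }\Omega_{r'}\cap\{|f|\geq\gamma\}.
\end{align}

Next let $Z=\Omega_{r'}\cap\{|f|<\gamma\}$, which contains $K_r$. By \eqref{v2}, the functions $w_i+v_1+v_2-H\psi$, $i=1,2$, are $a$-subharmonic on $Z$. At points of $\partial Z$ with $\rho\geq r+4\delta$ we have $\psi=1$, so $w_i-H\psi\leq0$. All other points of $\partial Z$ lie in $\Omega_{r'}\cap E$ and have $|f|=\gamma$. There \eqref{wall} gives
\begin{align*}
w_1\leq M_0-\tfrac12,\qquad w_2\leq c+\epsilon/4+4C_0\delta\leq c+\epsilon/2.
\end{align*}
Since $\psi=0$ on $K_r$, the maximum principle yields $w_1\leq M_0$ and $w_2\leq c+3\epsilon/4$ on $K_r$. The first inequality gives $d(k,\omega)\leq M_0$. Where $\rho=r$ and $|\sigma|\geq\tau$, the second gives
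\begin{align*}
d(k,h_0)\leq c+3\epsilon/4+2\log(1+\eta\tau^{-2})\leq c+\epsilon.
\end{align*}
This proves (ii).
\end{proof}

We turn to the derivatives of $k$. Since $a$ will depend on $k$, we need a H\"older estimate which uses no continuity of $a$. The argument is that of Evans and Krylov \cite[Section 17.4]{GT}. Streets \cite{St} used the same idea for the pluriclosed flow.

\begin{prop}\label{regularity}
Let $\Omega\subset X$ be open and relatively compact. Let $a,k$ be metrics on $\overline\Omega$ with $\Lambda_aR^k=0$ and $d(a,\omega),d(k,\omega)\leq M$. There is $\alpha\in(0,1)$, depending only on $\Omega$ and $M$, such that for $\Omega'\Subset\Omega$ and $j\geq0$,
\begin{align*}
\|k\|_{C^\alpha(\Omega')}\leq C,\qquad\|k\|_{C^{j+2,\alpha}(\Omega')}\leq C_j.
\end{align*}
Here $C$ depends only on $\Omega,\Omega',M$, and $C_j$ depends in addition on $j$ and on a bound for $\|a\|_{C^{j,\alpha}(\Omega)}$. If $\partial\Omega$ is smooth and $k=h$ along $\partial\Omega$ for a metric $h$ on $\overline\Omega$, then the estimates hold on $\overline\Omega$, with constants which also depend on $h$.
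\end{prop}
\begin{proof}
In holomorphic coordinates, $\Delta_a$ is uniformly elliptic and $k$ takes values in a fixed compact set $\mathcal K$ of positive Hermitian matrices. For $P,Q\in\mathcal K$, let $t$ be the largest of the eigenvalues of $P-Q$ and $P^{-1}-Q^{-1}$. Then $t\geq0$, $P\leq(1+Ct)Q$ and $Q\leq(1+Ct)P$, so $t\geq c|P-Q|$. Both differences have norm at most $C|P-Q|$. Let $\xi$ run through a sufficiently dense finite set of unit vectors, and let $F_l$ be the functions $P\mapsto\langle P\xi,\xi\rangle$ and $P\mapsto\langle P^{-1}\xi,\xi\rangle$. Then
\begin{align}\label{separate}
\max_l\big(F_l(P)-F_l(Q)\big)\geq c|P-Q|\qquad\text{for }P,Q\in\mathcal K.
\end{align}
By \eqref{bochner} for $k$ and for the dual metric, the functions $u_l=F_l(k)$ satisfy $\Delta_au_l\geq0$.

On concentric balls put $m_l(s)=\sup_{B_s}u_l$ and $o(s)=\sum_l\osc_{B_s}u_l$. By \eqref{separate}, $o(s)$ is comparable to $\osc_{B_s}k$, and for $x\in B_s$,
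\begin{align*}
\sum_l\big(m_l(2s)-u_l(x)\big)\geq c\sup_{y\in B_{2s}}|k(y)-k(x)|\geq c'o(2s).
\end{align*}
The weak Harnack inequality \cite[Theorem 9.22]{GT} gives, for some $p>0$,
\begin{align*}
\left(\frac1{|B_s|}\int_{B_s}\big(m_l(2s)-u_l\big)^p\right)^{1/p}\leq C\big(m_l(2s)-m_l(s)\big).
\end{align*}
Summing over $l$, we find $o(2s)\leq C(o(2s)-o(s))$. By iteration,
\begin{align}\label{holder}
\osc_{B_s}k\leq C(s/R)^\alpha\osc_{B_R}k\qquad\text{for }s\leq R.
\end{align}
This is the interior H\"older estimate.

In the boundary case, let $\delta(x)$ be the distance from $x$ to $\partial\Omega$. By Lemma \ref{comparison}, $d(k,h)+C\rho$ is $a$-subharmonic. We compare $d(k,h)$ with $C'(1-e^{-N\delta})$ in a fixed collar, taking first $N$ and then $C'$ large. This gives $|k-h|\leq C\delta$. Hence $k$ has oscillation at most $C\delta(x)$ on a ball about $x$ of radius comparable to $\delta(x)$. Together with \eqref{holder}, these two facts bound $k$ in $C^\alpha(\overline\Omega)$.

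In matrix form, equation \eqref{HYM} reads
\begin{align*}
a^{i\bar j}\partial_i\partial_{\bar j}k=a^{i\bar j}(\partial_ik)\,k^{-1}(\partial_{\bar j}k).
\end{align*}
Suppose that $a$ is bounded in $C^\alpha$. By interpolation between $C^\alpha$ and $C^{2,\alpha}$, the $C^\alpha$ norm of the right hand side is at most
\begin{align*}
C\|k\|_{C^1}\|k\|_{C^{1,\alpha}}\leq C\|k\|_{C^{2,\alpha}}^{(1-\alpha)/2}\,\|k\|_{C^{2,\alpha}}^{1/2}
=C\|k\|_{C^{2,\alpha}}^{1-\alpha/2}.
\end{align*}
Since the exponent is less than $1$, the global Schauder estimate bounds $\|k\|_{C^{2,\alpha}(\overline\Omega)}$ in the boundary case. In the interior case, Schauder's estimate and Young's inequality give
\begin{align*}
\|k\|_{C^{2,\alpha}(B_s)}\leq\tfrac12\|k\|_{C^{2,\alpha}(B_t)}+C(t-s)^{-6/\alpha}
\end{align*}
for $R/2\leq s<t\leq R$, and the usual iteration removes the first term on the right. The higher estimates follow from Schauder theory by induction.
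\end{proof}

\section{Convergence of the approximate solutions}\label{sec4}

We use the following theorem, due to Donaldson \cite{Do} for a K\"ahler base and to Zhang \cite{Zh} for a Hermitian base. Let $(\overline\Omega,a)$ be a compact connected Hermitian manifold with nonempty smooth boundary. On any holomorphic vector bundle over $\overline\Omega$, every smooth Hermitian metric given along $\partial\Omega$ extends uniquely to a smooth Hermitian metric $k$ on $\overline\Omega$ with $\Lambda_aR^k=0$.

Let $\Omega\Subset X$ be an open set with smooth boundary, $h$ a metric on $\overline\Omega$ and $A$ a gauge. For a metric $k$ on $\overline\Omega$, we apply this theorem on each component of $\Omega$ and define $\mathcal Tk$ by
\begin{align}\label{T}
\Lambda_{A^*k}R^{\mathcal Tk}=0\ \text{ in }\Omega,\qquad\mathcal Tk=h\ \text{ along }\partial\Omega.
\end{align}
If $\mathcal Tk=k$, then $S(A^*k)=0$.

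\begin{lem}\label{fixedpoint}
Let $\mathcal C$ be a nonempty convex set of metrics, closed in $C^\infty(\overline\Omega)$, on which $d(k,\omega)$ is uniformly bounded. If $\mathcal T(\mathcal C)\subset\mathcal C$, then $\mathcal T$ has a fixed point in $\mathcal C$.
\end{lem}
\begin{proof}
Fix $k_0\in\mathcal C$. By Proposition \ref{regularity} we can successively choose numbers $R_j\geq\|k_0\|_{C^{2j,\alpha}}$, $j\geq0$, such that every $k\in\mathcal C$ satisfies $\|\mathcal Tk\|_{C^\alpha}\leq R_0$ and
\begin{align*}
\|k\|_{C^{2j,\alpha}}\leq R_j\quad\Longrightarrow\quad\|\mathcal Tk\|_{C^{2j+2,\alpha}}\leq R_{j+1}.
\end{align*}
The set of $k\in\mathcal C$ with $\|k\|_{C^{2j,\alpha}}\leq R_j$ for all $j$ is nonempty, convex, compact in $C^\infty(\overline\Omega)$ and invariant under $\mathcal T$. By compactness and the uniqueness in \eqref{T}, the map $\mathcal T$ is continuous on this set. The Schauder--Tychonoff theorem gives a fixed point.
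\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix all the $C^0$ bounds first, and only afterwards choose the gauge.

Choose regular values $r_j$ of $\rho$, $j\geq1$, with $r_1>\min\rho$ and $r_{j+1}\geq r_j+1$. In this proof we write $K_j$ and $\Omega_j$ for $K_{r_j}$ and $\Omega_{r_j}$. Put $\tau_1=1$. Applying Proposition \ref{step} successively to
\begin{align*}
(r,r',\tau,\epsilon)=(r_j,r_{j+1},\tau_j,2^{-j}),
\end{align*}
we obtain numbers $\tau'$ and $M_0$, which we call $\tau_{j+1}$ and $M_j'$. Let $h_j$ be a metric on $X$ which equals $h_0$ on $\{|\sigma|\geq\tau_j\}$. By Lemma \ref{comparison} there is $M_j\geq M_j'$ such that, for all metrics $a$ and $k$ on $K_j$,
\begin{align}\label{start}
\Lambda_aR^k=0,\quad k|_{\partial\Omega_j}=h_j\quad\Longrightarrow\quad d(k,\omega)\leq M_j\ \text{ on }K_j.
\end{align}

Next we construct gauges $A_j$ and smooth plurisubharmonic functions $u_j$ on $X$. Call a metric \emph{$j$-admissible} if it is $(A_j,M_j+1)$-admissible on $K_j$. Put $A_1=I$ and $u_1=\rho-C$, where $C$ is so large that
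\begin{align}\label{u1}
\Delta_au_1\geq|\lambda|e^{u_1+1}\qquad\text{on }K_1
\end{align}
for every $1$-admissible $a$. Given $A_j$ and $u_j$, put $B_j=\max_{K_{j+1}}|\lambda|e^{u_j+1}$. Apply Proposition \ref{step} on the $j$-th shell with $A=A_j$ and $M=M_{j+1}+1$, and call the resulting gauge and function $A_{j+1}$ and $v_j$. We take $\kappa$ so small that
\begin{align*}
&|A_{j+1}-A_j|\leq2^{-j},\quad d(A_{j+1}^*\omega,A_j^*\omega)\leq2^{-j}\qquad\text{on }K_j,\\
&2B_jv_j\leq2^{-j-1}\qquad\text{on }K_{j+1}.
\end{align*}
Lemma \ref{blowup} below gives a smooth plurisubharmonic function $\chi_j\geq0$ on $X$, with $\chi_j\leq2^{-j-1}$ on $K_j$, which has two properties for every $(j+1)$-admissible $a$. First, $\Delta_a\chi_j+2B_j\geq B_je^{\chi_j}$ on $K_{j+1}$. Second, every curve in $K_{j+1}$ from $K_j$ to $\partial\Omega_{j+1}$ has length at least $1$ in the metric $e^{u_j+\chi_j}a$. We put
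\begin{align*}
u_{j+1}=u_j+2B_jv_j+\chi_j.
\end{align*}
Then $u_{j+1}\geq u_j$ on $X$, and $u_{j+1}-u_j\leq2^{-j}$ on $K_j$.

The gauges $A_j$ converge locally uniformly to a gauge $A$, and $d(A^*\omega,A_j^*\omega)\leq1$ on $K_j$. Consequently $A^*k$ is $j$-admissible whenever $d(k,\omega)\leq M_j$ on $K_j$.

We now solve $S(g_0)=0$. For $J\geq1$, consider the map $\mathcal T$ defined by $\Omega_J$, $h_J$ and $A$, and the set
\begin{align*}
\mathcal C_J=\{k\text{ a metric on }K_J:\ d(k,\omega)\leq M_j\text{ on }K_j\text{ for }1\leq j\leq J\}.
\end{align*}
This set is closed and convex, and it contains $\omega$. Let $k\in\mathcal C_J$. Then $a=A^*k$ is $j$-admissible for every $j\leq J$. We claim that for $1\leq j\leq J$,
\begin{align*}
d(\mathcal Tk,\omega)&\leq M_j\qquad\quad\text{on }K_j,\\
d(\mathcal Tk,h_0)&\leq\sum_{i=j}^{J-1}2^{-i}\quad\text{on }\{\rho=r_j,\,|\sigma|\geq\tau_j\}.
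\end{align*}
For $j=J$ this follows from \eqref{start} and the boundary condition. The sums never exceed $1$, so Proposition \ref{step}(ii) takes us from $j+1$ to $j$. This proves the claim. In particular $\mathcal T(\mathcal C_J)\subset\mathcal C_J$, and Lemma \ref{fixedpoint} gives $k_J\in\mathcal C_J$ with $S(A^*k_J)=0$.

On each $K_j$, the metrics $k_J$ and $A^*k_J$ are uniformly equivalent to $\omega$, independently of $J\geq j$. By Proposition \ref{regularity}, the $k_J$ satisfy uniform local H\"older bounds. So do the $A^*k_J$, and repeated use of the proposition gives local bounds for all derivatives. A subsequence of $k_J$ therefore converges in $C^\infty_{loc}(X)$ to a metric $k$ with $d(k,\omega)\leq M_j$ on every $K_j$. The metric $g_0=A^*k$ satisfies $S(g_0)=0$ and is $j$-admissible for every $j$.

It remains to find the conformal factor. Write $\Delta=\Delta_{g_0}$. We check that $u_J$ is a subsolution:
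\begin{align}\label{subsolution}
\Delta u_J\geq|\lambda|e^{u_J}\qquad\text{on }K_J.
\end{align}
All the terms of $u_J$ are plurisubharmonic. On $K_1$ we have $u_J\leq u_1+1$, so there \eqref{subsolution} follows from \eqref{u1}. On $K_{j+1}\setminus\Omega_j$, with $j<J$, we have $u_J\leq u_j+\chi_j+1$. There Proposition \ref{step}(i) gives
\begin{align*}
\Delta u_J\geq2B_j\Delta v_j+\Delta\chi_j\geq2B_j+\Delta\chi_j\geq B_je^{\chi_j}\geq|\lambda|e^{u_J}.
\end{align*}

The constant $\max_{K_J}u_J$ is a supersolution. So there is a smooth function $U_J\geq u_J$ on $K_J$ with
\begin{align*}
\Delta U_J=|\lambda|e^{U_J}\ \text{ in }\Omega_J,\qquad U_J=u_J\ \text{ on }\partial\Omega_J.
\end{align*}
On $\partial\Omega_J$ we have $U_{J+1}\geq u_{J+1}\geq U_J$, so the sequence $U_J$ increases by the comparison principle. On a relatively compact coordinate ball $\{|w|<R\}$, the function $C-2\log(R^2-|w|^2)$ is a supersolution for $C$ large, and it is infinite on the boundary. It therefore bounds $U_J$ from above for all large $J$. By elliptic estimates, $U_J$ converges in $C^\infty_{loc}(X)$ to a solution $u$ of $\Delta u=|\lambda|e^u$. By \eqref{conformal}, $g=e^ug_0$ satisfies $S(g)=\lambda g$.

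Finally, $u\geq u_{j+1}\geq u_j+\chi_j$ on $K_{j+1}$. A curve which leaves every compact set crosses all but finitely many of the shells $K_{j+1}\setminus\Omega_j$, and each crossing has $g$-length at least $1$. Hence $g$ is complete.
\end{proof}

We still have to construct the functions $\chi_j$. They are truncations of functions which blow up just outside $K_{r_{j+1}}$.

\begin{lem}\label{blowup}
Let $r'\geq r+1$ be a regular value of $\rho$, let $A$ be a gauge, and let $M,B,L,\kappa>0$. There is a smooth plurisubharmonic function $\chi\geq0$ on $X$, with $\chi\leq\kappa$ on $K_r$, such that the following holds for every metric $a$ which is $(A,M)$-admissible on $K_{r'}$. We have
\begin{align*}
\Delta_a\chi+2B\geq Be^\chi\qquad\text{on }K_{r'},
\end{align*}
and every curve in $K_{r'}$ from $K_r$ to $\{\rho=r'\}$ has length at least $L$ in the metric $e^\chi a$.
\end{lem}
\begin{proof}
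There are $c,\delta>0$ such that every admissible $a$ satisfies $a\geq c\omega$ on $K_{r'}$ and $|\partial\rho|_a^2\geq c$ on $\{r'-\delta\leq\rho\leq r'\}$. Let $b=\min\{\kappa,\delta^2,c/(2B)\}$. For $\eta>0$ and $s\leq r'$, put
\begin{align*}
y=r'+\eta-s,\qquad\varphi(s)=\log(1+by^{-2}).
\end{align*}
Then $\varphi'>0$ and
\begin{align*}
\varphi''=\frac{2b(3y^2+b)}{y^2(y^2+b)^2}\geq\frac{2(e^\varphi-1)}{y^2+b}>0.
\end{align*}
Extend $\varphi$ to a smooth convex increasing function on $\mathbb R$, and put $\chi=\varphi(\rho)$. On $K_r$ we have $y\geq1$, so $\chi\leq b\leq\kappa$.

Where $y^2\geq b$ we have $e^\chi\leq2$, and the differential inequality holds because $\Delta_a\chi\geq0$. Where $y^2\leq b$ we have $e^\chi\geq2$ and $\rho\geq r'-\delta$, so
\begin{align*}
\Delta_a\chi\geq c\varphi''\geq\frac c{2b}\,e^\chi\geq Be^\chi.
\end{align*}
A curve as in the statement has length at least
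\begin{align*}
c'\int_r^{r'}e^{\varphi(s)/2}\,ds\geq c'\sqrt b\,\log(1/\eta),
\end{align*}
where $c'>0$ does not depend on $\eta$. This exceeds $L$ when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Take $A=I$ in \eqref{T}. By Lemma \ref{comparison} there is $M$ such that $d(\mathcal Tk,\omega)\leq M$ for every metric $k$ on $\overline\Omega$. Lemma \ref{fixedpoint}, applied to $\mathcal C=\{k:d(k,\omega)\leq M\}$, gives $g_0$.

Write $\Delta=\Delta_{g_0}$, and let $w\geq0$ solve $\Delta w=-1$ in $\Omega$ with $w=0$ on $\partial\Omega$. By the normalization of $\phi$,
\begin{align*}
\Delta(-2\log\phi)=\phi^{-2}\big(1+O(\phi)\big).
\end{align*}
Hence for each $\epsilon>0$ there is $C_\epsilon>0$ such that the functions
\begin{align*}
u_\epsilon^\pm=-2\log\phi\pm(\epsilon+C_\epsilon w)
\end{align*}
satisfy $\Delta u_\epsilon^+\leq e^\epsilon\phi^{-2}\leq e^{u_\epsilon^+}$ and $\Delta u_\epsilon^-\geq e^{-\epsilon}\phi^{-2}\geq e^{u_\epsilon^-}$ in $\Omega$.

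For small $\delta>0$, solve $\Delta u=e^u$ on $\{\phi>\delta\}$ with boundary value $-2\log\delta$. The solution lies between $u_\epsilon^-$ and $u_\epsilon^+$ for every $\epsilon$. As $\delta\to0$, a subsequence converges in $C^\infty_{loc}(\Omega)$ to a solution $u$ with
\begin{align*}
|u+2\log\phi|\leq\epsilon+C_\epsilon w\qquad\text{for every }\epsilon>0.
\end{align*}
Thus $\phi^2e^u\to1$ uniformly at $\partial\Omega$. The metric $g=e^ug_0$ is therefore complete and has the stated boundary behaviour, and $S(g)=-g$ by \eqref{conformal}.
\end{proof}

\end{document}
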